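\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\BB{\mathcal{B}}
\def\GG{\mathcal{G}}
\def\MM{\mathcal{M}}
\def\dd{\mathrm{d}}
\def\ii{\mathsf{i}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\uX{\underline{X}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Uniqueness for Markov processes at first passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

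\begin{abstract}
Let $X$ be a Markov process on an interval that can pass below every level. Vidmar asked whether the laws of its first passage times downwards (fptd) determine the law of $X$, up to the time it reaches the lower endpoint. We prove that they do whenever $X$ has no negative jumps. Among such processes, the fptd laws from one starting point $b$ already determine the law of $X\wedge b$. In general the answer is negative, even for Brownian motion perturbed by a smooth, compactly supported jump kernel. Two positive results nevertheless hold with no restriction on the jumps: (i) spatially homogeneous fptd laws can belong to only one Markov process, and it is a possibly killed L\'evy process; (ii) the laws of the first passage times downwards and upwards together always determine the process. The case without negative jumps rests on a support theorem of Titchmarsh type, which also shows that the law of a single first passage time determines the initial distribution.
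\end{abstract}

\maketitle

\section{Introduction}
The time at which a random quantity first drops below a threshold is often easier to observe than the quantity itself. One records a default, an extinction or the emptying of a reservoir, and not the path that led to it. It is therefore natural to ask how much of a Markov process can be read off from the distributions of such times. The difficulty is that they depend on the path only through its running infimum, and say nothing directly about where the process goes while it is above this infimum.

Vidmar \cite{vidmar} showed that the laws of the first passage times downwards (fptd) nevertheless single out, among all Markov processes, each member of four classes: spectrally positive L\'evy processes, self-similar processes without negative jumps, continuous-state branching processes and killed drifts. Each proof uses explicit formulae special to the class. He asked whether the conclusion holds in general, and left this open both with and without negative jumps. In this paper we settle both cases. The answer is yes without negative jumps and no with them.

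\subsection{Setting}\label{sub:setting}
We work under the standing assumptions of \cite[Subsection~1.1]{vidmar}. The state space $I\subset\RR$ is an interval that is unbounded above, and $\bar I:=I\cup\{\infty\}$. Under the probabilities $(\PP_x)_{x\in I}$, and in a right-continuous complete filtration, $X$ is a normal strong Markov process with lifetime $\zeta>0$, cemetery $\infty$ and a universally measurable transition function. On $[0,\zeta)$ it is c\`adl\`ag in $I$ and quasi left-continuous. The limit $X_{\zeta-}$ exists in $\bar I$ a.s.\ on $\{\zeta<\infty\}$, and $\zeta$ cannot be announced on $\{\zeta<\infty,X_{\zeta-}<\infty\}$. We call such a process \emph{admissible}. Conservative Feller processes and possibly killed L\'evy processes are examples.

Viewed as a process in $\bar I$ with $\infty$ absorbing, an admissible process is conservative, strong Markov, a.s.\ c\`adl\`ag, and quasi left-continuous on all of $[0,\infty)$. For $\ell\in I$ put
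$$T_\ell^-:=\inf\{t\ge0:X_t\le\ell\},\qquad T_\ell^+:=\inf\{t\ge0:X_t\ge\ell\},\qquad \uX_t:=\inf_{s\le t}X_s.$$
Thus $T_\ell^+\le\zeta$. The \emph{fptd laws} of $X$ are the subprobability measures
$$F_x^\ell(B):=\PP_x(T_\ell^-\in B),\qquad B\subset[0,\infty)\text{ Borel},\quad \ell\le x\text{ from }I.$$
As noted in \cite{vidmar}, $T_\ell^-\uparrow T_a^-$ a.s.\ as $\ell\downarrow a\in I$. If $\inf I\notin I$, then $T_\ell^-\uparrow\infty$ a.s.\ as $\ell\downarrow\inf I$, and we set $T^-_{\inf I}:=\infty$. We write $X^\circ$ for $X$ stopped at $T^-_{\inf I}$.

\subsection{First observations, earlier work and the question}
The fptd laws carry no information on what happens after $T_{\inf I}^-$, and they are the same for all nondecreasing processes. One is thus led to consider $X^\circ$, and to assume that
\begin{equation}\label{eq:P}
\PP_x(T_\ell^-<\infty)>0\quad\text{for all $\ell\le x$ from $I$.}
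\end{equation}
The problem posed in \cite[Question~4.10]{vidmar} is whether, under \eqref{eq:P}, the fptd laws determine the law of $X^\circ$.

Call $X$ \emph{skip-free} if it satisfies \eqref{eq:P} and a.s.\ has no negative jumps. We use the following part of \cite[Theorem~2.2]{vidmar}. Being skip-free is equivalent to each of these two conditions:
\begin{enumerate}[(a)]
\item \eqref{eq:P} holds, and $X_{T_\ell^-}=\ell$ a.s.-$\PP_x$ on $\{T_\ell^-<\infty\}$ for all $\ell\le x$;
\item for some, equivalently for every, $q>0$ there is a map $\Phi_q:I\to(0,\infty)$ with
\begin{equation}\label{eq:Phi}
\PP_x[e^{-qT_\ell^-}]=\Phi_q(x)/\Phi_q(\ell),\qquad \ell\le x.
\end{equation}
\end{enumerate}
The maps $\Phi_q$ are then continuous and decreasing.

For skip-free $X$ the strong Markov property gives $F_x^\ell=F_x^y*F_y^\ell$ for $\ell\le y\le x$. The \emph{least passage time}
\begin{equation}\label{eq:d}
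d(\ell,x):=\min\supp F_x^\ell=\lim_{q\to\infty}\frac1q\log\frac{\Phi_q(\ell)}{\Phi_q(x)}
\end{equation}
therefore satisfies $d(\ell,x)=d(\ell,y)+d(y,x)$. Since $0\le d(\ell,x)\le\log(\Phi_1(\ell)/\Phi_1(x))$, it is finite and continuous. It vanishes identically for regular diffusions \cite{bruggeman-ruf} and for spectrally positive L\'evy processes of unbounded variation.

For any admissible $X$ and $a\in I$, the transition function and the resolvent of $X$ killed at $T_a^-$ are
$$P_t^af(x):=\PP_x[f(X_t);t<T_a^-],\qquad R_q^af:=\int_0^\infty e^{-qt}P_t^af\,\dd t.$$
If $\ell\le a\le x$, $p,q>0$ and $v(y):=\PP_y[e^{-pT_\ell^-}]$, then
\begin{equation}\label{eq:dynkin}
(q-p)R_q^av(x)=v(x)-\PP_x\big[e^{-qT_a^-}v(X_{T_a^-})\big].
\end{equation}
Indeed, by the strong Markov property both sides equal $\PP_x[e^{-pT_\ell^-}(1-e^{-(q-p)T_a^-});T_\ell^-<\infty]$.

Apart from \cite{vidmar}, three lines of work are close to ours. First, Kwa\'snicki \cite{kwasnicki}, proving a conjecture of Chaumont and Doney \cite{chaumont-doney}, showed that one nontrivial space-time Wiener--Hopf factor determines a random walk or a L\'evy process. There both processes being compared have stationary independent increments by assumption.

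Second, one may fix the process and ask whether the law of $T_a^-$ determines the initial distribution. Rogers \cite{rogers} gave a sufficient condition for diffusions. Yamato and Yano \cite{yamato-yano}, who call this property first hitting uniqueness, proved it for birth-and-death processes. For diffusions they treated initial laws with a square-integrable density, under a condition on the spectral measure. We shall need, and prove, this property for all skip-free processes and all initial laws.

Third, Noba \cite{noba} and Noba and Yamato \cite{noba-yamato} developed generalized scale functions for standard processes with one-sided jumps that have a reference measure. In \cite{noba-yamato} these are shown to be entire functions of $q$ of exponential type. Our proof uses the same objects. The additional ingredient is that they grow subexponentially in the left half-plane.

We also mention the classical theorems of Blumenthal, Getoor and McKean \cite{bgm} and of Arbib \cite{arbib}, in which the data include the distributions of the hitting \emph{positions}.

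\subsection{Article structure and overview of results}
Section~\ref{sec:support} proves a support theorem for mixtures of the fptd laws of a skip-free process (Theorem~\ref{thm:support}). First hitting uniqueness is a special case.

Section~\ref{sec:skipfree} contains the main result: every skip-free process is determined by its fptd laws (Theorem~\ref{thm:main}). Theorem~\ref{thm:local} refines this to data from a single starting point and, when $d\equiv0$, from an arbitrarily short time interval.

Section~\ref{sec:jumps} allows negative jumps. Theorem~\ref{thm:counter} shows that uniqueness then fails. It is restored, for every admissible process, if the laws of the upward passage times are added to the data (Theorem~\ref{thm:both}). It also holds if the fptd laws are spatially homogeneous (Theorem~\ref{thm:levy}). The latter result contains both \cite[Theorem~4.1]{vidmar} and the uniqueness within the L\'evy class obtained in \cite{kwasnicki}.

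\subsection{Conventions}
We write $\PP_x[Z;A]$ for the expectation of $Z\one_A$, and $\mu f$ for $\int f\,\dd\mu$. Functions on $I$ vanish at the cemetery, $e^{-q\infty}:=0$ for $q>0$, and $\|\cdot\|$ is the supremum norm or the associated operator norm. The letter $\tilde X$ denotes a second admissible process on the same $I$, and its objects carry a tilde. Two processes have \emph{the same law} if this is so from every starting point.

\section{The support theorem}\label{sec:support}
\begin{center}
\fbox{Throughout this section $X$ is skip-free.}
\end{center}
Fix $a\in I$, normalize $\Phi_q(a)=1$, and drop the superscript $a$ from $F^a_x$, $P_t^a$ and $R_q^a$. For a finite signed measure $\mu$ on $[a,\infty)$ put $F_\mu:=\int F_x\,\mu(\dd x)$. The Laplace transform of $F_\mu$ is $q\mapsto\mu\Phi_q$.

\subsection{Scale kernels}
Fix also $b>a$. Let $\BB$ be the Banach space of bounded Borel maps $[a,b]\to\CC$, which we extend by zero to $(b,\infty)$. For $q>0$ and $f\in\BB$ define
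$$W_qf(x):=\frac{\Phi_q(x)}{\Phi_q(b)}\,\PP_b\left[\int_0^{T_x^-}e^{-qt}f(X_t)\,\dd t\right],\qquad x\ge a.$$
Note that $W_qf=0$ on $[b,\infty)$. When there is a reference measure, the two identities below are the potential density formula and the resolvent identity of \cite{noba,noba-yamato}. We give a direct proof that needs no such measure.

\begin{lemma}\label{lem:W}
Let $p,q>0$.
\begin{enumerate}[(i)]
\item\label{W:i} For $x\in[a,b]$, $W_q(x,\cdot)$ is a finite measure carried by $(x,b]$. As a function of $x$ it is nonincreasing, and continuous in total variation. In particular $W_q$ maps $\BB$ into $\BB$.
\item\label{W:ii} For $f\in\BB$ we have $W_qf=\dfrac{R_qf(b)}{\Phi_q(b)}\,\Phi_q-R_qf$ on $[a,\infty)$.
\item\label{W:iii} $W_q=W_p+(q-p)W_pW_q$ on $\BB$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{W:i}. We have $X_t>x$ for $t<T_x^-$, and both $\Phi_q(x)$ and $T_x^-$ are nonincreasing in $x$. Continuity follows from that of $\Phi_q$, because for $x\le x'\le b$
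$$\PP_b\left[\int_{T_{x'}^-}^{T_x^-}qe^{-qt}\,\dd t\right]=\frac{\Phi_q(b)}{\Phi_q(x')}-\frac{\Phi_q(b)}{\Phi_q(x)}.$$

\ref{W:ii}. For $x\le b$ the strong Markov property at $T_x^-$ gives
$$R_qf(b)=\frac{\Phi_q(b)}{\Phi_q(x)}\big(W_qf(x)+R_qf(x)\big).$$
For $x>b$ we have $f(X_t)=0$ before $T_b^-$, so that $R_qf(x)=R_qf(b)\Phi_q(x)/\Phi_q(b)$.

\ref{W:iii}. Write $g:=W_qf=c\Phi_q-R_qf$, with $c$ a constant. By \eqref{eq:dynkin} with $\ell=a$ we have $(q-p)R_p\Phi_q=\Phi_p-\Phi_q$. Together with $(q-p)R_pR_q=R_p-R_q$ this yields
$$g=c\Phi_p-R_p\big(f+(q-p)g\big).$$
By \ref{W:ii}, $g-W_p(f+(q-p)g)$ is therefore a multiple of $\Phi_p$. It vanishes at $b$, so it is zero.
\end{proof}

\subsection{Growth in the complex plane}
For the unit negative drift, $W_qf(x)=\int_x^be^{q(y-x)}f(y)\,\dd y$, which is bounded in the left half of the $q$-plane. The next result says that the general case is worse by at most a subexponential factor. The proof splits off from $W_1$ a part that behaves like a drift, and treats the rest as a perturbation.

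\begin{proposition}\label{prop:growth}
The map $q\mapsto W_q$ extends to an entire function with values in the bounded operators on $\BB$. There is an $M<\infty$ such that for each $\eps>0$, with some $C_\eps<\infty$,
\begin{equation}\label{eq:growth}
\|W_z\|\le C_\eps\exp\big(M(\Re z)^++\eps|z|\big),\qquad z\in\CC.
\end{equation}
\end{proposition}
\begin{proof}
Put $V:=W_1$, $m:=V(a,\cdot)$ and $M:=m((a,b])$. For any finite measure $\nu$, symmetry gives
\begin{equation}\label{eq:simplex}
\nu^{\otimes k}(x<y_1<\dots<y_k\le b)\le\nu((x,b])^k/k!,
\end{equation}
with equality if $\nu$ has no atoms. As $V(x,\cdot)\le\one_{(x,b]}m$, we get $\|V^k\|\le M^k/k!$. So $(1-zV)^{-1}=\sum_kz^kV^k$ is entire. By Lemma~\ref{lem:W}\ref{W:iii}, $W_q=(1-(q-1)V)^{-1}V$. It is thus enough to prove \eqref{eq:growth} for $(1-zV)^{-1}$.

\emph{Step 1: the drift part.} For $n\ge0$ let $x_i=x_i^n:=a+i2^{-n}(b-a)$, $0\le i\le2^n$, and
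$$m_n(A):=\sum_{i=1}^{2^n}V\big(x_{i-1},A\cap(x_{i-1},x_i]\big).$$
By monotonicity of $V$ we have $m=m_0\ge m_1\ge\cdots$. The setwise limit $m_\infty$ is a measure, and the total mass of $\nu_n:=m_n-m_\infty$ tends to zero. By continuity of $V$,
$$m_\infty(\{y\})=\lim_{x\uparrow y}V(x,\{y\})=V(y,\{y\})=0,\qquad y\in(a,b].$$

Define the kernel $D(x,\cdot):=\one_{(x,b]}m_\infty$. If $A\subset(x+2^{-n}(b-a),b]$, then every cell $(x_{i-1},x_i]$ that meets $A$ has $x_{i-1}\ge x$, whence $m_\infty(A)\le m_n(A)\le V(x,A)$. Letting $n\to\infty$ shows that $N:=V-D$ is a nonnegative kernel. If $x\in[x_{i-1},x_i)$, then $V(x,\cdot)\le m_n$ on $(x,x_i]$, and so
\begin{equation}\label{eq:N}
0\le N(x,\cdot)\le\one_{(x,b]}\nu_n+\one_{(x_i,b]}m.
\end{equation}

\emph{Step 2: a weighted norm.} Given $\eps>0$, put $c:=1+1/\eps$ and fix $n$ with $4c\,\nu_n((a,b])\le\eps$. For $z\ne0$ let $\lambda:=(\Re z)^++\eps|z|$, $L:=4c|z|$ and
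$$w(x):=e^{\lambda m_\infty((x,b])}\cdot e^{L\nu_n((x,b])}\cdot(1+LM)^{\#\{j:\,x_j>x\}},\qquad x\in[a,b].$$
Each of the three factors is nonincreasing and at least $1$. Let $\|f\|_w:=\|f/w\|$.

Since $m_\infty$ has no atoms, summing the Neumann series gives
$$(1-zD)^{-1}f(x)=f(x)+z\int_{(x,b]}e^{zm_\infty((x,y])}f(y)\,m_\infty(\dd y).$$
For $y>x$ we have $w(y)\le w(x)e^{-\lambda m_\infty((x,y])}$. Hence
$$\|(1-zD)^{-1}\|_w\le1+\frac{|z|}{\lambda-\Re z}\le c.$$

Next, $\int_{(x,b]}\nu_n((y,b])^k\,\nu_n(\dd y)\le\nu_n((x,b])^{k+1}/(k+1)$, because at most one of $k+1$ points is strictly smaller than all the others. Summing over $k$,
$$\int_{(x,b]}e^{L\nu_n((y,b])}\,\nu_n(\dd y)\le L^{-1}e^{L\nu_n((x,b])}.$$
Also $w(y)\le w(x)/(1+LM)$ whenever $x<x_i<y$. By \eqref{eq:N},
$$Nw\le\frac wL+\frac{Mw}{1+LM}\le\frac{2w}L.$$
Consequently $\|z(1-zD)^{-1}N\|_w\le\frac12$. The factorization
$$1-zV=(1-zD)\big(1-z(1-zD)^{-1}N\big)$$
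now gives $\|(1-zV)^{-1}\|_w\le2c$. Returning to the supremum norm,
$$\|(1-zV)^{-1}\|\le2c\,w(a)\le2c\,(1+4cM|z|)^{2^n}\exp\big(M(\Re z)^++(M+1)\eps|z|\big).$$
Here $n$ and $c$ do not depend on $z$, and $\eps$ was arbitrary. The claim follows.
\end{proof}

Informally, \eqref{eq:growth} says that $W_q$ is the Laplace transform of something that lives on negative times. Such a term cannot cancel a function that lives on positive times.

\begin{lemma}\label{lem:borel}
Let $E$ be an entire function such that $|E(z)|\le C_\eps\exp(M(\Re z)^++\eps|z|)$ for every $\eps>0$. Let $g:[0,\infty)\to\RR$ be bounded and measurable, and let $\delta>0$. If
$$E(q)+\int_0^\infty e^{-qt}g(t)\,\dd t=O(e^{-\delta q})\quad\text{as }q\to+\infty,$$
then $g=0$ a.e.\ on $(0,\delta)$.
\end{lemma}
\begin{proof}
We use the Borel transform \cite[Section~5.3]{boas}. If $U$ is entire of exponential type, then $\check U(s):=\sum_{k\ge0}U^{(k)}(0)s^{-k-1}$ converges for large $|s|$. If moreover $|\omega|=1$ and $\limsup_{r\to\infty}r^{-1}\log|U(r\omega)|\le\gamma$, then $\omega\int_0^\infty U(r\omega)e^{-sr\omega}\,\dd r$ continues $\check U$ holomorphically to the half-plane $\Re(s\omega)>\gamma$. We take $\omega=1,-1,\ii,-\ii$. In the two applications below the half-planes overlap in quadrants, on which the continuations agree.

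For $E$ we may take $\gamma=M,0,0,0$ respectively, so $\check E$ is holomorphic on $\CC\setminus[0,M]$. Put $G(z):=\int_0^\delta e^{-zt}g(t)\,\dd t$. By hypothesis $E(q)+G(q)=O(e^{-\delta q})$. For $E+G$ we may therefore take $\gamma=-\delta,\delta,0,0$, and its Borel transform is holomorphic on $\CC\setminus\{-\delta\}$. It follows that
$$\check G(s)=\int_0^\delta\frac{g(u)}{s+u}\,\dd u$$
extends holomorphically across $(-\delta,0)$. Hence for a.e.\ $t\in(0,\delta)$
$$0=\lim_{y\downarrow0}\big(\check G(-t-\ii y)-\check G(-t+\ii y)\big)=\lim_{y\downarrow0}\int_0^\delta\frac{2\ii y\,g(u)}{(u-t)^2+y^2}\,\dd u=2\pi\ii\,g(t).\qedhere$$
\end{proof}

\subsection{Mixtures of first passage laws}
Mass started at or above $b$ has to pass through $b$. Its passage law to $a$ is thus of the form $\rho*F_b$. We show that no signed mass started below $b$ can imitate this.

\begin{proposition}\label{prop:key}
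Let $b>a$, and let $\mu$ and $\rho$ be finite signed measures on $(a,b)$ and $[0,\infty)$, respectively. If $F_\mu=\rho*F_b$ on $[0,\tau)$ for some $\tau>d(a,b)$, then $\mu=0$.
\end{proposition}
\begin{proof}
We may assume $\tau<\infty$. Let $f$ be real and continuous, with compact support in $(a,b)$, and let $\hat\rho$ be the Laplace transform of $\rho$. By Lemma~\ref{lem:W}\ref{W:ii},
$$\mu W_qf+\big(\mu R_qf-\hat\rho(q)R_qf(b)\big)=\frac{R_qf(b)}{\Phi_q(b)}\big(\mu\Phi_q-\hat\rho(q)\Phi_q(b)\big).$$
The last bracket is the Laplace transform of a finite signed measure carried by $[\tau,\infty)$. By \eqref{eq:d}, the right-hand side is therefore $O(e^{-\delta q})$ for any $\delta\in(0,\tau-d(a,b))$. The bracket on the left is the Laplace transform of the bounded function
$$g(t):=\mu P_tf-\int_{[0,t]}P_{t-s}f(b)\,\rho(\dd s).$$
By Proposition~\ref{prop:growth}, Lemma~\ref{lem:borel} applies with $E(z)=\mu W_zf$. Thus $g=0$ a.e.\ on $(0,\delta)$. By right-continuity of the paths, $P_tf(x)\to f(x)$ as $t\downarrow0$ for every $x>a$. Since $f(b)=0$, we get $0=g(0+)=\mu f$. As $f$ was arbitrary, $\mu=0$.
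\end{proof}

\begin{theorem}\label{thm:support}
Let $X$ be skip-free, let $a\in I$, and let $\mu\ne0$ be a finite signed measure on $[a,\infty)$. Then $F_\mu\ne0$ and
$$\min\supp F_\mu=d(a,\min\supp\mu).$$
In particular, the law of $T_a^-$ determines the initial distribution on $[a,\infty)$.
\end{theorem}
The last assertion covers every regular diffusion on an interval $[a,r)$ with $a$ accessible, after a transformation of space that sends $r$ to $\infty$. So the additional conditions of \cite{rogers,yamato-yano} are not needed for first hitting uniqueness.
\begin{proof}
Let $c:=\min\supp\mu$. Since $d(a,\cdot)$ is nondecreasing, $F_\mu$ vanishes on $[0,d(a,c))$. We have $F_\mu(\{0\})=\mu(\{a\})$, so we may assume $\mu(\{a\})=0$. Suppose that $F_\mu$ vanishes on $[0,\tau)$ for some $\tau>d(a,c)$. By continuity of $d$ there is a $b>c$ with $d(a,b)<\tau$. Let $\mu'$ be the restriction of $\mu$ to $(a,b)$, which is nonzero. On $[0,\tau)$ we have
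$$F_{\mu'}=\rho*F_b,\qquad\text{where }\rho:=-\int_{[b,\infty)}F_x^b\,\mu(\dd x).$$
This contradicts Proposition~\ref{prop:key}.
\end{proof}

\section{Characterization of processes without negative jumps}\label{sec:skipfree}

\subsection{Uniqueness}
If the process is restarted from its distribution at time $t$, its passage law is merely shifted by $t$. This turns the results on initial distributions into results on transition functions.

\begin{proposition}\label{prop:master}
Let $X$ and $\tilde X$ be skip-free, let $a<b$ be from $I$, and let $\tau\in(0,\infty]$. Suppose that $F_x^a=\tilde F_x^a$ on $[0,\tau)$ for all $x\in[a,b]$. Then
$$P_t^a(x,\cdot)=\tilde P_t^a(x,\cdot)\quad\text{on }(a,c)$$
for all $x\in[a,b]$, $c\in(a,b]$ and $t\ge0$ such that $t+d(a,c)<\tau$.
\end{proposition}
\begin{proof}
By the Markov property, for Borel $B\subset[0,\infty)$,
$$\int P_t^a(x,\dd y)F_y^a(B)=F_x^a\big((t+B)\setminus\{t\}\big),$$
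and likewise for $\tilde X$. So the measures $\int P_t^a(x,\dd y)F_y^a$ and $\int\tilde P_t^a(x,\dd y)\tilde F_y^a$ agree on $[0,\tau-t)$. Split both integrals at $c$, and use that $F_y^a=\tilde F_y^a$ on $[0,\tau)$ for $y\le c$. With $\mu$ the restriction of $P_t^a(x,\cdot)-\tilde P_t^a(x,\cdot)$ to $(a,c)$, we obtain $\int F_y^a\,\mu(\dd y)=\rho*F_c^a$ on $[0,\tau-t)$, where
$$\rho:=\int_{[c,\infty)}\tilde P_t^a(x,\dd y)\tilde F_y^c-\int_{[c,\infty)}P_t^a(x,\dd y)F_y^c.$$
Proposition~\ref{prop:key}, with $c$ in place of $b$, gives $\mu=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $X$ a.s.\ has no negative jumps and satisfies \eqref{eq:P}. If $\tilde X$ is any admissible process with the same fptd laws, then $\tilde X^\circ$ and $X^\circ$ have the same law.
\end{theorem}
Nothing is assumed about the jumps of $\tilde X$. By uniqueness for Laplace transforms, it suffices that $\tilde X$ satisfy \eqref{eq:Phi}, with the $\Phi_q$ of $X$, for all large integers $q$. The theorem contains the uniqueness assertions of \cite[Section~4]{vidmar}.
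\begin{proof}
The process $\tilde X$ satisfies \eqref{eq:Phi}, so it is skip-free. Fix $a\in I$. Proposition~\ref{prop:master}, with $\tau=\infty$ and $c=b\to\infty$, gives $P_t^a=\tilde P_t^a$ for all $t$. The process $X$ stopped at $T_a^-$ is Markov on $[a,\infty)$, with sub-Markov transition function
\begin{equation}\label{eq:Q}
Q_t^a(x,\cdot)=P_t^a(x,\cdot)+F_x^a([0,t])\,\delta_a.
\end{equation}
Hence the two processes stopped at $T_a^-$ have the same law. Take $a=\inf I$ if $\inf I\in I$. Otherwise let $a\downarrow\inf I$, so that $T_a^-\uparrow\infty$ a.s.
\end{proof}

\subsection{One starting point and short times}
Suppose that passage times are observed only from a fixed starting point $b$. An increasing homeomorphism of $I$ that is the identity below $b$ does not change these data. So the values that $X$ takes above $b$ cannot be recovered. Everything below $b$ can.

\begin{theorem}\label{thm:local}
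Let $X$ and $\tilde X$ be skip-free, let $b\in I$ with $b>\inf I$, and let $\tau\in(0,\infty]$. If $\tau<\infty$, assume that $d\equiv0$ for $X$. The following are equivalent.
\begin{enumerate}[(i)]
\item\label{loc:i} $F_b^\ell=\tilde F_b^\ell$ on $[0,\tau)$ for all $\ell<b$ from $I$.
\item\label{loc:ii} The processes $(X^\circ_t\wedge b)_{t<\tau}$ and $(\tilde X^\circ_t\wedge b)_{t<\tau}$ are equal in law from every starting point $x\le b$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\ell<b$ the time $T_\ell^-$ is also the first passage time of $X^\circ\wedge b$. So \ref{loc:ii} implies \ref{loc:i}.

Assume \ref{loc:i}, and let $a<b$ and $x\in[a,b]$. From $F_b^a=F_b^x*F_x^a$ and its analogue for $\tilde X$ we get $F_b^x*(F_x^a-\tilde F_x^a)=0$ on $[0,\tau)$. Titchmarsh's convolution theorem \cite{titchmarsh} states that the convolution of two nonzero finite signed measures on $[0,\infty)$ is nonzero, and that the minima of the supports add. Hence $F_x^a=\tilde F_x^a$ on $[0,\tau)$.

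By Proposition~\ref{prop:master} with $c=b$, and by \eqref{eq:Q}, we have $Q_t^a(x,\cdot)=\tilde Q_t^a(x,\cdot)$ on $[a,b)$ for all $x\in[a,b]$ and $t<\tau$. Let $Y$ be $X$ stopped at $T_a^-$. Consider the events
$$\{Y_{t_1}\in A_1,\dots,Y_{t_k}\in A_k\},\qquad t_1<\dots<t_k<\tau,\quad A_j\subset[a,b)\text{ Borel}.$$
By the Markov property, from any $x\in[a,b]$ they have the same probabilities as their analogues for $\tilde X$. They form a $\pi$-system that generates $\sigma(Y_t\wedge b:t<\tau)$. We conclude by taking $a=\inf I$ or $a\downarrow\inf I$, as before.
\end{proof}

\begin{remark}
Let $b\to\infty$ and use the semigroup property. It follows that a skip-free process with $d\equiv0$ is determined, among skip-free processes and up to $T^-_{\inf I}$, by the restrictions of its fptd laws to $[0,\tau)$, however small $\tau>0$ is. The condition on $d$ cannot be omitted here. For a unit negative drift with jumps of size $s\ge\tau$ arriving at unit rate, these restrictions do not depend on $s$.
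\end{remark}

\subsection{Self-similarity and martingales}
By Theorem~\ref{thm:main}, a symmetry of the fptd laws is a symmetry of the process. In \cite[Theorem~4.4]{vidmar} self-similarity is obtained when the function $\Psi$ below is a power series whose coefficients obey two-sided growth bounds. No such condition is needed.

\begin{corollary}\label{cor:ss}
Let $I=\RR$. Suppose that \eqref{eq:Phi} holds for all large $q$ with $\Phi_q(x)=e^{-z_0x}\Psi(qe^{-\alpha x})$, for some $z_0\in\RR$, $\alpha>0$ and $\Psi:(0,\infty)\to(0,\infty)$. Then $e^{-X}$ is self-similar with index $\alpha$: for all real $x$ and $h$, the process $(X_{e^{-\alpha h}t}-h)_{t\ge0}$ under $\PP_{x+h}$ has the law of $X$ under $\PP_x$.
\end{corollary}
\begin{proof}
The process $X$ is skip-free, and the rescaled process is admissible. For large $q$ the Laplace transform of its passage time from $x$ to $\ell$ is
$$\frac{\Phi_{qe^{\alpha h}}(x+h)}{\Phi_{qe^{\alpha h}}(\ell+h)}=\frac{\Phi_q(x)}{\Phi_q(\ell)}.$$
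Apply Theorem~\ref{thm:main}.
\end{proof}

The martingales of \cite[Proposition~3.1]{vidmar} also characterize $X$ among processes that are not assumed to be Markov. For diffusions, a result in this spirit is due to Arbib \cite{arbib}.

\begin{corollary}
Let $X$ be skip-free and let $a\in I$. On a probability space with measure $\QQ$ and filtration $\GG$, let $Y$ be an adapted right-continuous process in $[a,\infty]$, absorbed at $a$ and at $\infty$. Let $S$ be its hitting time of $a$. If $(e^{-q(t\wedge S)}\Phi_q(Y_t))_{t\ge0}$ is a martingale for every $q>0$, then $Y$ is Markov in $\GG$ with transition function \eqref{eq:Q}.
\end{corollary}
\begin{proof}
These martingales are bounded, with terminal values $e^{-qS}\Phi_q(a)$. So on $\{t<S\}$ the conditional law of $S-t$ given $\GG_t$, restricted to $[0,\infty)$, is $F^a_{Y_t}$, where $F^a_\infty:=0$. Let $A\in\GG_s$ with $A\subset\{a<Y_s<\infty\}$. Let $\mu$ be either of the measures $\QQ(A,Y_{s+t}\in\cdot)$ and $\QQ[P_t^a(Y_s,\cdot);A]$ on $(a,\infty)$. In both cases
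$$F_\mu(B)=\QQ\big(A,\ S-s-t\in B\setminus\{0\}\big).$$
By Theorem~\ref{thm:support} the two measures coincide. Finally, $\QQ(A,Y_{s+t}=a)=\QQ[F_{Y_s}^a([0,t]);A]$.
\end{proof}

\section{Processes with negative jumps}\label{sec:jumps}

\subsection{Counterexamples}
With negative jumps, a signed mass can decay where it is without ever sending any net mass further down. Such a signed mass can then be added, unnoticed, to the jump law from lower states.

\begin{theorem}\label{thm:counter}
There are nonnegative $k_\theta\in C_c^\infty(\RR^2)$, $\theta\in[0,1]$, such that the conservative Feller processes $X^\theta$ on $\RR$ with generators
$$L_\theta f(x)=\tfrac12f''(x)+\int\big(f(y)-f(x)\big)k_\theta(x,y)\,\dd y$$
satisfy \eqref{eq:P} and have the same fptd laws, while their laws are pairwise distinct.
\end{theorem}
This answers \cite[Question~4.10]{vidmar}, in its full generality, in the negative. By Brownian scaling all the jumps can be confined to an arbitrarily short interval.
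\begin{proof}
Choose $h\in C_c^\infty((2,3))$ with $\int h=0$ and $\int h^2=1$. Choose $[0,1]$-valued $\beta\in C_c^\infty((2,3))$ and $\chi\in C_c^\infty((0,1))$, with $\beta=1$ on $\supp h$ and $\chi\ne0$. Put
$$k_\theta(x,y):=c\beta(x)\beta(y)-\tfrac12h(x)h''(y)+\chi(x)\big(c\beta(y)+\theta h(y)\big),$$
where $c:=\|h\|(1+\|h''\|)$. Then $k_\theta\ge0$. With $\lambda:=c\int\beta$ we have
\begin{equation}\label{eq:k}
\int k_\theta(x,y)\,\dd y=\lambda\big(\beta(x)+\chi(x)\big),\qquad\int h(x)k_\theta(x,y)\,\dd x=-\tfrac12h''(y).
\end{equation}
The process $X^\theta$ is a Brownian motion which, at the times of an independent Poisson process of rate $\lambda$, is relocated according to the Markov kernel
$$\Pi_\theta(x,\dd y):=\lambda^{-1}k_\theta(x,y)\,\dd y+\big(1-\beta(x)-\chi(x)\big)\delta_x(\dd y).$$
It is Feller, because $\Pi_\theta$ preserves $C_0(\RR)$, and it clearly satisfies \eqref{eq:P}. The generators are pairwise distinct, and hence so are the laws.

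Fix $q>0$ and $\ell\in\RR$. Let $v_\theta(x)$ be the Laplace transform at $q$ of the passage time of $X^\theta$ from $x$ below $\ell$. Let $G$ be the $(q+\lambda)$-resolvent of Brownian motion killed at $\ell$. Conditioning on the first Poisson time shows that $v=v_\theta$ solves
$$v=1\ \text{ on }(-\infty,\ell],\qquad v=e^{-\sqrt{2(q+\lambda)}\,(\cdot-\ell)}+\lambda G\Pi_\theta v\ \text{ on }(\ell,\infty).$$
It is the only bounded solution, since $\|\lambda G\|<1$. Equivalently, $v_\theta$ is the only bounded continuous function that equals $1$ on $(-\infty,\ell]$, is $C^2$ on $(\ell,\infty)$, and satisfies $L_\theta v=qv$ there. Now
$$L_\theta v_0-L_0v_0=\theta\chi\int hv_0.$$
It suffices to show that this vanishes on $(\ell,\infty)$, for then $v_\theta=v_0$.

If $\ell>2$, then $\chi=0$ on $(\ell,\infty)$. If $\ell\le2$, then integration by parts and \eqref{eq:k} give
$$q\int hv_0=\int hL_0v_0=\tfrac12\int h''v_0-\tfrac12\int h''v_0-\lambda\int hv_0,$$
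so that $\int hv_0=0$.
\end{proof}

Uniqueness also fails inside the self-similar class.

\begin{example}\label{ex:ss}
For $\theta\in[0,1)$ let $\xi$ be the L\'evy process with drift $\theta$ and with negative jumps that arrive at unit rate and have standard exponential sizes. Let $X$ be $\xi$ time-changed by the inverse of $\int_0^\cdot e^{-\xi_u}\,\dd u$. Then $e^{-X}$ is self-similar with index $1$ \cite{lamperti}, and $\zeta=\infty$ because $\xi$ drifts to $-\infty$. Between jumps $X$ moves upwards, at speed $\theta e^x$ when at $x$. From $x$ it jumps into $\dd y$, $y<x$, at rate $e^xe^{-(x-y)}\,\dd y=e^y\,\dd y$. It therefore enters $(-\infty,\ell]$ at the same rate $e^\ell$ from every state above $\ell$. So for $x>\ell$ the law $F_x^\ell$ is exponential with rate $e^\ell$, whatever the value of $\theta$.
\end{example}

\subsection{Overshoots and passage in both directions}
In these examples it is only the upward motion that goes undetected. The next theorem shows that the fptd laws always determine the overshoots, and that the upward passage laws supply all that is missing. Condition \eqref{eq:P} is not needed.

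\begin{theorem}\label{thm:both}
Let $X$ and $\tilde X$ be any admissible processes with the same fptd laws.
\begin{enumerate}[(i)]
\item\label{both:i} For all $a,x\in I$, the $\PP_x$-law of $(T_a^-,X_{T_a^-})$ on $\{T_a^-<\infty\}$ is the same as its analogue for $\tilde X$.
\item\label{both:ii} Suppose that, in addition, $T_\ell^+$ and $\tilde T_\ell^+$ are equal in law for every $\ell\in I$ and every starting point. Then $X$ and $\tilde X$ have the same law.
\end{enumerate}
\end{theorem}
Recall that killing counts as an upward passage. In contrast to \cite{bgm}, the data in \ref{both:ii} contain no hitting positions.

For the proof, identify $\bar I$ with a bounded interval $J$ through an increasing homeomorphism. The lemma below uses only that $X$ is a conservative, c\`adl\`ag, quasi left-continuous strong Markov process in $J$. It thus applies to $-X$ as well. In this subsection the cemetery is an ordinary absorbing state, at which functions need not vanish. Fix $q>0$ and define a Markov kernel on $J$ by
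$$K\phi(x):=\PP_x\left[\int_0^\infty qe^{-qt}\phi(\uX_t)\,\dd t\right].$$
It acts on the Banach space of bounded, real, universally measurable functions.

\begin{lemma}\label{lem:K}
For $\ell\in J$ put $B_\ell:=J\cap(-\infty,\ell]$. Then $K(x,B_\ell)=\PP_x[e^{-qT_\ell^-}]$. If $\eta$ is a finite signed measure on $J$ with $\eta K=0$, then $\eta=0$.
\end{lemma}
Kernels of this type are familiar from optimal stopping and control; see e.g.\ \cite{christensen-salminen}. Step~2 below is Hunt's classical construction of a resolvent from a maximum principle \cite[Chapter~X]{meyer}.
\begin{proof}
\emph{Step 1.} Let $C$ be closed in $J$ and let $S=S_C:=\inf\{t\ge0:\uX_t\in C\}$. We claim that $S$ is a.s.\ equal to a stopping time, and that $X_S=\uX_S\in C$ a.s.\ on $\{S<\infty\}$.

Let $S_n$ be the entrance time of $\uX$ into the open $1/n$-neighbourhood of $C$, and let $S':=\lim S_n\le S$. We work on $\{S'<\infty\}$.

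Suppose first that $S_n=S'$ for all large $n$. Then $\uX_{S'}\in C$ by right-continuity. Either $S'=0$, or $\uX_{S'-}$ is at a positive distance from $C$, in which case $\uX$ jumps at $S'$. In both cases $X_{S'}=\uX_{S'}$.

Suppose instead that $S_n<S'$ for all $n$. Then $y:=\uX_{S'-}\in C$. For $t<S'$ we have $\uX_t\notin C$, so $\uX_t>y$, and hence $\inf_{[t,S')}X=y$. Thus $X_{S'-}=y$. By quasi left-continuity, $X_{S'}=y=\uX_{S'}$ a.s.

So $S=S'$ a.s., and the claim is proved. Taking $C=B_\ell$ gives $S=T_\ell^-$ a.s., and with it the first assertion of the lemma. For general $C$ the strong Markov property yields
\begin{equation}\label{eq:K}
K\phi(x)=\PP_x\left[\int_0^Sqe^{-qt}\phi(\uX_t)\,\dd t\right]+\PP_x\big[e^{-qS}K\phi(X_S)\big].
\end{equation}

\emph{Step 2.} Given $\phi$, $x$ and $\eps>0$, choose a compact $C\subset\{\phi>0\}$ with $K(x,\{\phi>0\}\setminus C)\le\eps$. The first term on the right of \eqref{eq:K} is then at most $\eps\|\phi\|$. Therefore
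$$K\phi(x)\le0\vee\sup\{K\phi(y):y\le x,\ \phi(y)>0\}.$$
Let $\lambda>0$, and apply this to $\phi=\pm\lambda(g-u)$. We find that
\begin{equation}\label{eq:max}
u=\lambda K(g-u)\quad\text{implies}\quad0\wedge\inf_{y\le x}g(y)\le u(x)\le0\vee\sup_{y\le x}g(y).
\end{equation}
If $(1+\lambda K)f=g$, then \eqref{eq:max} applies to $u=g-f$ and gives $\|f\|\le2\|g\|$. So whenever $1+\lambda K$ is invertible, its inverse has norm at most $2$. Invertibility then extends to all parameters in $[\lambda,\lambda+\frac12)$. Starting from $\lambda=0$, we see that $1+\lambda K$ is invertible for every $\lambda\ge0$.

\emph{Step 3.} Fix $\ell$, write $B:=B_\ell$, and let $u_\lambda$ be the solution of $u_\lambda=\lambda K(\one_B-u_\lambda)$. By \eqref{eq:max}, $0\le u_\lambda\le1$. We show that $u_\lambda\to\one_B$ pointwise as $\lambda\to\infty$.

Since $K1=1$, the function $u_\lambda-\frac\lambda{1+\lambda}$ solves the equation in \eqref{eq:max} with $g=\one_B-1$. This $g$ vanishes on $B$, so $u_\lambda=\frac\lambda{1+\lambda}$ on $B$.

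Now let $x>\ell$ and $\delta>0$. Choose a compact $C\subset\{u_\lambda\le\delta\}$ with $K(x,\{u_\lambda\le\delta\}\setminus C)\le1/\lambda$, and put $S_\lambda:=S_{B\cup C}$. By \eqref{eq:K},
\begin{equation}\label{eq:u}
u_\lambda(x)+\lambda\,\PP_x\left[\int_0^{S_\lambda}qe^{-qt}u_\lambda(\uX_t)\,\dd t\right]=\PP_x\big[e^{-qS_\lambda}u_\lambda(X_{S_\lambda})\big].
\end{equation}
The right-hand side is at most $1$. The expectation on the left is at least $\delta(\PP_x[1-e^{-qS_\lambda}]-1/\lambda)$. Hence $S_\lambda\to0$ in $\PP_x$-probability. From \eqref{eq:u} we also get
$$u_\lambda(x)\le\delta+\PP_x(T_\ell^-\le S_\lambda).$$
As $T_\ell^->0$ a.s.-$\PP_x$ and $\delta$ is arbitrary, $u_\lambda(x)\to0$.

Finally, $u_\lambda$ lies in the range of $K$. So $\eta K=0$ gives $\eta u_\lambda=0$, and in the limit $\eta(B_\ell)=0$. This holds for all $\ell$, whence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
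For fixed $q>0$ let $H_\ell^\pm(x,\cdot):=\PP_x[e^{-qT_\ell^\pm};X_{T_\ell^\pm}\in\cdot\,]$.

\ref{both:i}. By hypothesis and Lemma~\ref{lem:K}, $K=\tilde K$. For $\ell\le a$ the strong Markov property gives $H_a^-K(x,B_\ell)=K(x,B_\ell)$, and likewise for $\tilde X$. Put $\eta:=H_a^-(x,\cdot)-\tilde H_a^-(x,\cdot)$. Then $\eta K$ vanishes on $B_a$. It is also carried by $B_a$, so it is zero. By Lemma~\ref{lem:K}, $\eta=0$. Since $q$ was arbitrary, \ref{both:i} follows.

\ref{both:ii}. The passage time to the top point of $J$ is $\zeta$, which is the increasing limit of the $T_\ell^+$. So all upward passage laws in $J$ agree, and the preceding argument applied to $-X$ gives $H_\ell^+=\tilde H_\ell^+$.

Let $a<x<b$ be from $J$ and put $\sigma:=T_a^-\wedge T_b^+$. Let $\alpha$ and $\beta$ be the restrictions of $\PP_x[e^{-q\sigma};X_\sigma\in\cdot\,]$ to $(-\infty,a]$ and $[b,\infty)$, respectively. By the strong Markov property,
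$$H_a^-(x,\cdot)=\alpha+\beta H_a^-,\qquad H_b^+(x,\cdot)=\beta+\alpha H_b^+.$$
The same equations hold for $\tilde\alpha$ and $\tilde\beta$. Subtracting and iterating,
$$\alpha-\tilde\alpha=(\alpha-\tilde\alpha)(H_b^+H_a^-)^n,\qquad n\ge1.$$
The function $(H_b^+H_a^-)^n1$ is the Laplace transform at $q$ of the time at which the $n$-th downcrossing of $[a,b]$ is completed. It tends to zero pointwise, because the paths are c\`adl\`ag. Hence $\alpha=\tilde\alpha$, and then $\beta=\tilde\beta$. As $q$ is arbitrary, $(\sigma,X_\sigma)$ has the same law for both processes.

Given $\eps>0$, put $\sigma_0:=0$ and $\sigma_{k+1}:=\inf\{t\ge\sigma_k:|X_t-X_{\sigma_k}|\ge\eps\}$. From each $x$, the pair $(\sigma_1,X_{\sigma_1})$ has the same law for both processes. This was just shown if $x\pm\eps\in J$; otherwise $\sigma_1$ is a one-sided passage time or is infinite. By the strong Markov property the whole sequence $(\sigma_k,X_{\sigma_k})_{k\ge0}$ has the same law for both. Since the paths are c\`adl\`ag, $\sigma_k\to\infty$. The step process that equals $X_{\sigma_k}$ on $[\sigma_k,\sigma_{k+1})$ is uniformly within $\eps$ of $X$. Letting $\eps\downarrow0$ completes the proof.
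\end{proof}

\subsection{L\'evy processes}
Example~\ref{ex:ss} shows that scale invariance does not restore uniqueness in the presence of negative jumps. Translation invariance does.

\begin{theorem}\label{thm:levy}
Let $I=\RR$. Suppose that $X$ satisfies \eqref{eq:P} and that $F_x^\ell=F_0^{\ell-x}$ for all $\ell\le x$. Then $X$ is a possibly killed L\'evy process. Moreover, every admissible $\tilde X$ with the same fptd laws has the same law as $X$.
\end{theorem}
Every possibly killed L\'evy process that is not nondecreasing meets the hypotheses. The theorem therefore characterizes this class, and each of its members, among all admissible processes. The case without negative jumps is \cite[Theorem~4.1 and Corollary~4.2]{vidmar}. The idea of treating convolution powers that vanish on a half-line by means of bounded holomorphic functions is taken from \cite{kwasnicki}.
\begin{proof}
It is enough to prove the second assertion. Applied to $X-h$ under $(\PP_{x+h})_{x\in\RR}$, it shows that the transition function of $X$ is translation invariant, which is the first.

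For $p>0$ let $\kappa_p$ be the probability measure on $(-\infty,0]$ with distribution function $\ell\mapsto\PP_0[e^{-pT_\ell^-}]$. Then $\PP_y[e^{-pT_\ell^-}]=\kappa_p((-\infty,\ell-y])$ for all real $y$ and $\ell$. Also $\kappa_p\to\delta_0$ weakly as $p\to\infty$. Let $\MM$ be the space of finite signed measures $\nu$ on $\RR$ such that $\nu*\kappa_p$ is carried by $[0,\infty)$ for all sufficiently large $p$. Letting $p\to\infty$, we see that each $\nu\in\MM$ is itself carried by $[0,\infty)$.

Let $a<x$ and $q>0$. Let $r$ and $\eta$ be the images, under $y\mapsto y-a$, of $R_q^a(x,\cdot)$ and of $\PP_x[e^{-qT_a^-};X_{T_a^-}\in\cdot\,]$. So $r$ is carried by $(0,\infty)$, and $\eta$ is a subprobability measure on $(-\infty,0]$. Identity \eqref{eq:dynkin}, taken for all $\ell\le a$, says that
\begin{equation}\label{eq:conv}
\big(\delta_{x-a}+(p-q)r-\eta\big)*\kappa_p\quad\text{vanishes on }(-\infty,0],\qquad p>0.
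\end{equation}
The same holds for $\tilde X$, and $\tilde\eta=\eta$ by Theorem~\ref{thm:both}\ref{both:i}. Subtracting, we get $r-\tilde r\in\MM$.

\emph{Case 1: $\MM=\{0\}$.} Then $R_q^a=\tilde R_q^a$ for all $a$ and $q$. Letting $a\to-\infty$, the resolvents of $X$ and $\tilde X$ agree. By right-continuity of the paths, so do their transition functions.

\emph{Case 2: there is a nonzero $\mu\in\MM$.} If $\nu\in\MM$, convolve \eqref{eq:conv} with $\nu$. This shows that $\nu*\eta*\kappa_p$ agrees on $(-\infty,0)$ with $(\delta_{x-a}+(p-q)r)*(\nu*\kappa_p)$, which vanishes there for large $p$. So $\nu*\eta\in\MM$. By induction, $\mu*\eta^{*k}$ is carried by $[0,\infty)$ for every $k\ge0$.

The functions $\varphi_k(z):=\int e^{-zy}(\mu*\eta^{*k})(\dd y)$ are thus holomorphic on $\{\Re z>0\}$, continuous on its closure, and bounded there uniformly in $k$. They satisfy $\varphi_1^k=\varphi_k\varphi_0^{k-1}$. Taking $k$-th roots of the moduli and letting $k\to\infty$ gives $|\varphi_1|\le|\varphi_0|$. Hence $\varphi_1/\varphi_0$ extends to a bounded holomorphic function $\psi$ on $\{\Re z>0\}$.

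Being bounded, holomorphic and not identically zero, $\varphi_0$ is nonzero a.e.\ on the imaginary axis. So the boundary values of $\psi$ agree a.e.\ with the continuous function $\hat\eta(z):=\int e^{-zy}\eta(\dd y)$. By the Poisson representation, $\psi$ extends continuously to the axis with these values. On the other hand, $\hat\eta$ is bounded and continuous on $\{\Re z\le0\}$ and holomorphic in the interior. By the theorems of Morera and Liouville, $\hat\eta$ is constant. That is, $\eta$ is carried by $\{0\}$.

Since $a<x$ were arbitrary, $X_{T_a^-}=a$ a.s.-$\PP_x$ on $\{T_a^-<\infty\}$ for all $a\le x$. Together with \eqref{eq:P} this means that $X$ is skip-free, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{An open problem}
With negative jumps, both uniqueness and non-uniqueness occur, and we have no criterion that separates them.

\begin{question}
Which admissible processes with negative jumps are determined by their fptd laws? Is this so for a generic smooth jump kernel added to Brownian motion?
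\end{question}

The construction in Theorem~\ref{thm:counter} relies on the exact cancellation in \eqref{eq:k}, so it does not rule out a positive answer to the second part. We have also not addressed the existence problem of \cite[Question~4.3]{vidmar}, which asks which families of laws occur as fptd laws.

\end{document}
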